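\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand\RR{\mathbb{R}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cK{\mathcal{K}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\cV{\mathcal{V}}
\newcommand\Or{\mathcal{O}}
\newcommand\minus{\setminus}
\newcommand\nothing{\varnothing}
\newcommand\norm[1]{\lVert#1\rVert}

\begin{document}

\title{Balanced flows and the vistal subdivision\\ of phylogenetic tree space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Miller, Owen, and
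Provan that, once edge lengths are squared, the combinatorial types of
geodesics to a fixed tree divide phylogenetic tree space into the cells
of a polyhedral complex.  The proof includes their classification of
the cells and their dimension formula.  We regard the squared edge
lengths of the varying tree as quantities of water, poured into tanks
indexed by the edges of the fixed tree.  Each cell is the linear image
of a cone of equilibrium flows, and this cone contains every equilibrium
flow over the cell.  The theorem follows from that one fact and
elementary convexity.  The same flows yield the formula for geodesics,
and all arguments apply to globally nonpositively curved orthant spaces.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{\numberline{}Introduction}

Statistics on the space of phylogenetic trees introduced by Billera,
Holmes, and Vogtmann \cite{BHV} depends on knowing how the geodesic
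between two trees changes when one of them moves.  A single geodesic is
described by the work of Owen \cite{Owen} and of Owen and Provan
\cite{OP}: it exchanges the edges of one tree for those of the other in
batches, and explicit inequalities on the edge lengths determine the
batches and their order.  Miller, Owen, and Provan \cite{MOP} fixed one
endpoint and studied the regions, called \emph{vistal cells}, on which
these data are constant.  Their principal theoretical result is that in
squared coordinates the vistal cells form a polyhedral subdivision of
tree space \cite[Theorem~3.30]{MOP}, whose cells have a canonical
combinatorial description \cite[Theorem~3.25]{MOP}.  The subdivision is
used in the optimization of Fr\'echet functions by Skwerer, Provan, and
Marron \cite{SPM}.  Coarser subdivisions occur in the work of Barden, Le,
and Owen \cite{BLO} and of Barden and Le \cite{BL} on limit theorems for
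means.

That each vistal cell is a polyhedral cone is immediate from its
inequalities.  The difficulty is to show that the cones fit together.
The proof in \cite{MOP}, which is the only one we know, first lists all
descriptions of a given geodesic, using the max-flow min-cut theorem,
residual graphs, and the structure theory of minimum cuts due to Picard
and Queyranne \cite{PQ}.  It then turns each kind of defining inequality
into an equation and identifies the resulting face, with further cases
according to which sets of edges become empty.

The purpose of this paper is to prove both theorems
(Theorems~\ref{t:canonical} and~\ref{t:complex}) without either step.
We lift each cell to a cone of flows on the incompatibility graph.  The
key statement, Proposition~\ref{p:lift}, is that a flow lies in this cone
exactly when it is \emph{balanced} and projects into the cell.  Since
being balanced makes no reference to any cell, a flow found in one cone
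can be carried to any other cone over the same point.  It follows in a
few lines that two cells meet in a common face (Lemma~\ref{l:meet}).
Every point is also interior to some cell (Lemma~\ref{l:cover}), and
these two facts force every face of a cell to be a cell.  No face has to
be computed.

Section~\ref{s:cells} contains the definitions, and
Sections~\ref{s:flows} and~\ref{s:subdivision} contain the whole proof.
It uses no result about geodesics, network flows, or curvature.  For
completeness, Section~\ref{s:geodesics} derives from the same flows the
known formula that gives the cells their geometric meaning.
Section~\ref{s:npc} records the extension to orthant spaces.

Several ingredients come from earlier work.  Balanced flows are a
weighted form of the balanced assignments of Hajek \cite{Hajek}, who
obtains them by minimizing a convex cost, as we do in
Lemma~\ref{l:exist}.  They are closely related to the lexicographically
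optimal flows and bases of Megiddo \cite{Megiddo} and Fujishige
\cite{Fujishige}.  Peeling off the highest level, as in
Proposition~\ref{p:lift}, is the usual way to build the associated
density decomposition; see Chan and Xue \cite{CX} for a recent account.
Flows on the incompatibility graph originate in \cite{OP}, and parametric
flows are applied to geodesics by Skwerer and Provan \cite{SP} and by
Hirai \cite{Hirai}.  The interior point in Lemma~\ref{l:strict} is the
one constructed in \cite[Lemma~3.23]{MOP}, and the splitting of a support
pair in Lemma~\ref{l:cover} is the basic move of \cite{OP} and
\cite[Lemma~3.14]{MOP}.  Our contribution is the lifting of cells to
cones of balanced flows and the deduction of the subdivision from it.

\section{Tree space and vistal cells}\label{s:cells}

This section fixes notation and recalls the objects of
\cite[Section~3]{MOP}.

\subsection{Phylogenetic tree space}

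Let $E$ be the set of \emph{splits} of $\{0,\ldots,n\}$, meaning its
partitions into two nonempty parts.  Two splits \emph{conflict} if each
part of one meets each part of the other.  A set of splits is
\emph{compatible} if no two of its members conflict; such sets are the
edge sets of phylogenetic trees \cite[Theorem~3.1.4]{SS}.  \emph{Tree
space} $\cT_n \subseteq \RR^E$ is the union of the orthants
$\Or(F) = \RR_+^F$ over all compatible sets $F$.  The distance $d$
between two trees is the infimum of the lengths of the polygonal paths
that join them and have each segment in an orthant.

The \emph{squaring map} takes a tree $X = (x_e)$ to $\xi = (x_e^2)$.  It
maps each orthant onto itself, and we write $\cT_n^2$ for tree space in
the coordinates~$\xi$.

Fix, for the whole paper, a source tree $T = (t_e)$.  Let $E_T$ be its
set of edges of positive length, and put $\tau_b = t_b^2$.  For
$a \in E$, let $N(a)$ be the set of $b \in E_T$ that conflict with~$a$.
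Call $a$ \emph{free} if $N(a) = \nothing$ and \emph{bound} otherwise; in
particular, the edges of $T$ are free.  We abbreviate
\[
  \xi(I) = \sum_{a \in I}\xi_a, \qquad
  \tau(J) = \sum_{b \in J}\tau_b, \qquad
  N(I) = \bigcup_{a \in I}N(a).
\]
An \emph{arc} is a pair $ab$ with $b \in N(a)$.  The
\emph{incompatibility graph} $G(A,B)$ of a set $A$ of bound splits and a
set $B \subseteq E_T$ is the bipartite graph on $A \cup B$ formed by the
arcs from $A$ to~$B$.

\subsection{Supports, signatures, and cells}

\begin{defn}\label{d:type}
Let $F$ be compatible.  A \emph{support} $(\cA,\cB)$ for $F$ consists of
ordered partitions $A_1,\ldots,A_k$ of the bound splits in $F$ and
$B_1,\ldots,B_k$ of $N(F)$, into nonempty sets, such that
\begin{enumerate}[\quad\rm(P1)]
\item $N(A_i) \subseteq B_i \cup \cdots \cup B_k$ for all $i$.
\end{enumerate}
Here $k = 0$ if $F$ has no bound splits.  A \emph{signature} is a
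sequence $\cS = (\sigma_1,\ldots,\sigma_{k-1})$ of symbols $=$ or $\leq$,
and $m(\cS)$ counts its symbols~$=$.  We call $c = (F;\cA,\cB;\cS)$ a
\emph{type}.  It is \emph{valid} if every graph $G(A_i,B_i)$ is
connected.
\end{defn}

\begin{defn}\label{d:cell}
For a type $c$, let $\rho_i = \rho_i(\xi) = \xi(A_i)/\tau(B_i)$.  The
\emph{vistal cell} $\cV(c)$ is the polyhedral cone of all $\xi$
satisfying
\begin{enumerate}[\quad\rm(P1)]
\item[(O)] $\xi \in \Or(F)$;
\item[(P2)] $\rho_i \mathrel{\sigma_i} \rho_{i+1}$ for $1 \leq i < k$;
\item[(P3)] $\xi(I) \leq \rho_i\,\tau(J)$ for all $i$ and all
  $I \subseteq A_i$, $J \subseteq B_i$ with $N(I) \cap B_i \subseteq J$.
\end{enumerate}
The pairs $(I,J) = (\nothing,\nothing)$ and $(A_i,B_i)$ give identities
in (P3) and are called \emph{trivial}.  A point of $\cV(c)$ is
\emph{strict} for $c$ if it is positive on $F$, has
$\rho_i < \rho_{i+1}$ whenever $\sigma_i$ is $\leq$, and satisfies (P3)
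strictly for all nontrivial pairs.  If $F$ is maximal, $m(\cS) = 0$, and
strict points exist, then the closure of the set of strict points is a
\emph{vistal facet}.
\end{defn}

\begin{rem}
These are the cells $\cV^2(T,\Or;\cA,\cB;\cS)$ of \cite{MOP}, where
$\rho_i$ is written $\norm{A_i}^2/\norm{B_i}^2$.  There (P3) takes the
form
\[
  \xi(A_i \minus I)\,\tau(J) \geq \xi(I)\,\tau(B_i \minus J)
  \quad\text{whenever } I \cup (B_i \minus J) \text{ is compatible},
\]
and adding $\xi(I)\tau(J)$ to both sides gives ours.  Edges compatible
with both trees, including common edges, are left out of the ratio
sequence, following \cite[Remark~1.5]{MOP}.  Validity is condition (F2)
of \cite[Definition~3.21]{MOP}.  The other two conditions there hold for
every support: the sets are nonempty, and by (P1) contracting the pairs
$(A_i,B_i)$ leaves no directed cycle.
\end{rem}

\subsection{Polyhedral complexes}

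A \emph{polyhedral complex} is a finite collection of polyhedra such that
\begin{enumerate}[\quad\rm(C1)]
\item each face of a member is a member, and
\item any two members intersect in a face of both.
\end{enumerate}
All our polyhedra are cones, and faces are taken to be nonempty.  We use
three textbook facts about a polyhedral cone $V$; see
\cite[\S\S6, 18, 19]{Rock}.
\begin{enumerate}[\quad(a)]
\item A convex cone $W$ with $0 \in W \subseteq V$ is a face of $V$ if
  and only if $\eta,\zeta \in V$ and $\eta + \zeta \in W$ imply
  $\eta,\zeta \in W$.
\item The relative interiors of the faces partition $V$, and a face that
  meets the relative interior of $V$ equals~$V$.
\item Suppose that $V$ is given by linear equations and inequalities,
  and that some point of $V$ satisfies all the inequalities strictly.
  Then such points form the relative interior of $V$, and the equations
  define its span.
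\end{enumerate}

\section{Balanced flows}\label{s:flows}

Picture each edge $b$ of $T$ as a tank of cross-section $\tau_b$.  Each
bound split $a$ holds a volume $\xi_a$ of water, which it pours into the
lowest of the tanks in $N(a)$.  This section shows that the numbers
$\rho_i$ are the resulting water levels.

\subsection{Supplies and levels}

\begin{defn}
A \emph{flow} $f$ is a nonnegative vector with a coordinate $f_{ab}$ for
each arc $ab$ and a coordinate $f_e$ for each free split~$e$.  Its
\emph{supply} $\partial f \in \RR^E_+$ and its \emph{levels} $h_b(f)$,
for $b \in E_T$, are the linear functions
\[
  (\partial f)_a = \sum_{b \in N(a)} f_{ab} \ \ (a \text{ bound}),\qquad
  (\partial f)_e = f_e \ \ (e \text{ free}),\qquad
  h_b(f) = \frac{1}{\tau_b}\sum_a f_{ab}.
\]
The flow is \emph{balanced} if $f_{ab} > 0$ implies
$h_b(f) \leq h_{b'}(f)$ for all $b' \in N(a)$.
\end{defn}

The coordinates $f_e$ merely record the free splits and affect no level.

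\begin{lem}\label{l:exist}
Every $\xi \in \RR^E_+$ is the supply of a balanced flow.
\end{lem}
\begin{proof}
The flows with supply $\xi$ form a nonempty compact set.  Let $f$
minimize $\sum_b \tau_b h_b^2$ on it.  If $f_{ab} > 0$ and
$b' \in N(a)$, then moving a small amount $\varepsilon$ from $ab$ to
$ab'$ changes this sum by $2\varepsilon(h_{b'} - h_b) + O(\varepsilon^2)$.
Hence $h_b \leq h_{b'}$.
\end{proof}

\subsection{The cone of flows over a cell}

\begin{defn}
For a type $c$, let $\cK(c)$ be the convex cone of flows $f$ such that
\begin{enumerate}[\quad\rm(K1)]
\item $f_e = 0$ for free $e \notin F$, and $f_{ab} = 0$ unless
  $a \in A_i$ and $b \in B_i$ for some~$i$;
\item the levels have a constant value $h_i$ on each $B_i$, and
  $h_i \mathrel{\sigma_i} h_{i+1}$ for $1 \leq i < k$.
\end{enumerate}
\end{defn}

Let $f \in \cK(c)$ have supply $\xi$, and let $(I,J)$ be a pair as in
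(P3).  The total flow into $J$ is $h_i\tau(J)$.  All of it comes from
$A_i$, and it includes the entire supply of~$I$.  Therefore
\begin{equation}\label{eq:slack}
  h_i\,\tau(J) - \xi(I) = \sum_{a \in A_i \minus I,\ b \in J} f_{ab}.
\end{equation}
Taking $(I,J) = (A_i,B_i)$ gives $h_i = \rho_i$, so the left side of
\eqref{eq:slack} is the slack in~(P3).

\begin{prop}\label{p:lift}
A flow $f$ lies in $\cK(c)$ if and only if $f$ is balanced and
$\partial f \in \cV(c)$.  Consequently $\cV(c) = \partial\cK(c)$.
\end{prop}
\begin{proof}
If $f \in \cK(c)$, then $\partial f \in \cV(c)$ by \eqref{eq:slack}.
Moreover, $a \in A_i$ sends flow only to level $h_i$, and by (P1) no
level in $N(a)$ is lower.  So $f$ is balanced.

Conversely, let $f$ be balanced with supply $\xi \in \cV(c)$.  By (O),
only arcs from $\bigcup A_i$ to $\bigcup B_i$ carry flow.  It suffices to
prove, by descending induction on $j$, that
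\begin{center}
all levels in $B_j$ equal $\rho_j$, and $B_j$ receives flow only from $A_j$.
\end{center}
Let $h$ be the highest level in $B' = B_1 \cup \cdots \cup B_j$, let
$J \subseteq B'$ be the set where it is attained, and let $I$ be the set
of splits sending positive flow to~$J$.  Then
$I \subseteq A_1 \cup \cdots \cup A_j$ by (P1), and
$N(I) \cap B' \subseteq J$ because $f$ is balanced.  So (P3) applies to
$(I \cap A_i, J \cap B_i)$ for each $i \leq j$, and with (P2) it gives
\[
  h\,\tau(J) \leq \xi(I) = \sum_{i \leq j}\xi(I \cap A_i)
  \leq \sum_{i \leq j}\rho_i\,\tau(J \cap B_i) \leq \rho_j\,\tau(J).
\]
Thus no level in $B_j$ exceeds $\rho_j$.  But by (P1) and the inductive
hypothesis, $A_j$ sends its entire supply $\rho_j\tau(B_j)$ into $B_j$.
This fills $B_j$ exactly to level $\rho_j$ and leaves no room for other
flow, which completes the induction.

The last assertion follows from the first and Lemma~\ref{l:exist}.
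\end{proof}

\section{The combinatorics of vistal cells}\label{s:subdivision}

We now determine how cells meet and which points are interior to them.
The two main theorems are formal consequences.

\subsection{Intersections of cells}

\begin{lem}\label{l:meet}
For any types $c$ and $c'$, the cone $\cV(c) \cap \cV(c')$ is a face of
$\cV(c)$.
\end{lem}
\begin{proof}
Let $\eta,\zeta \in \cV(c)$ with $\eta + \zeta \in \cV(c')$.  By fact~(a)
and symmetry, it is enough to show $\eta \in \cV(c')$.  Write
$\eta = \partial f$ and $\zeta = \partial g$ with $f,g \in \cK(c)$.  The
flow $f + g$ lies in $\cK(c)$, so it is balanced, and its supply lies in
$\cV(c')$.  By Proposition~\ref{p:lift}, $f + g \in \cK(c')$.

Condition (K1) for $c'$ says that certain coordinates vanish, so it
passes from $f + g$ to~$f$.  Condition (K2) for $c'$ is a list of
inequalities $h_b - h_{b'} \leq 0$.  Each linear function $h_b - h_{b'}$
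is either nonnegative on all of $\cK(c)$ or nonpositive on all of it,
since (K2) for $c$ orders the levels in $N(F)$ and the other levels are
zero.  In either case the inequality passes from $f + g$ to~$f$.  Hence
$f \in \cK(c')$, and $\eta \in \cV(c')$.
\end{proof}

\subsection{Interior points}

\begin{lem}\label{l:strict}
A type $c$ has a strict point if and only if it is valid.  In that case
the strict points form the relative interior of $\cV(c)$, and
$\dim\cV(c) = |F| - m(\cS)$.
\end{lem}
\begin{proof}
If $G(A_i,B_i)$ is disconnected, then a component and its complement give
two nontrivial pairs in (P3) whose slacks sum to zero.  So no point is
strict.

Let $c$ be valid.  Choose $0 < h_1 \leq \cdots \leq h_k$ with equality
exactly where $\cS$ prescribes it.  Let each $b \in B_i$ draw the amount
$h_i\tau_b$ in equal shares from its neighbors in $A_i$, and put
$f_e = 1$ for free $e \in F$.  This defines a flow $f \in \cK(c)$ that is
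positive on every arc of every $G(A_i,B_i)$, so $\partial f$ is positive
on~$F$.  For a nontrivial pair $(I,J)$, connectivity gives an arc of
$G(A_i,B_i)$ with exactly one end in $I \cup J$.  Since
$N(I) \cap B_i \subseteq J$, this arc runs from $A_i \minus I$ to $J$,
and the slack \eqref{eq:slack} is positive.  Thus $\partial f$ is strict.

The rest is fact~(c).  The $m(\cS)$ equations in (P2) are independent on
$\RR^F$ because the $\rho_i$ involve disjoint nonempty sets of variables.
\end{proof}

\begin{lem}\label{l:cover}
Every $\xi \in \cT_n^2$ is strict for some type.
\end{lem}
\begin{proof}
Let $F = \{e : \xi_e > 0\}$, and let $f$ be balanced with supply~$\xi$.
Each bound $a \in F$ sends positive flow to the lowest level in $N(a)$,
so all levels in $N(F)$ are positive.  Sort $N(F)$ into classes of equal
level, in increasing order, and sort the bound splits of $F$ by the level
to which they send flow.  The result is a support for $F$, and
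$f \in \cK(c)$ for the type $c$ with this support and no symbol~$=$.

Among all types $c$ with this $F$ and with $f \in \cK(c)$, choose one
with $k$ largest, and let its signature have $=$ exactly where
$h_i = h_{i+1}$.  Suppose that $\xi$ is not strict for~$c$.  Then some
nontrivial pair $(I,J)$ has zero slack, so by \eqref{eq:slack} no flow
passes between $I \cup J$ and its complement in $A_i \cup B_i$.  Every
member of $A_i \cup B_i$ sends or receives positive flow, so the four
sets $I$, $J$, $A_i \minus I$, $B_i \minus J$ are all nonempty.  Replace
$(A_i,B_i)$ by the two pairs
\[
  (A_i \minus I,\ B_i \minus J), \quad (I,\ J),
\]
in this order, with $=$ between them.  Property (P1) persists because
$N(I)$ misses $B_i \minus J$, and $f$ still satisfies (K1) and (K2).
This contradicts the choice of~$k$.
\end{proof}

\begin{cor}\label{c:faces}
Every face $W$ of a vistal cell $\cV(c)$ equals $\cV(c')$ for a valid
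type~$c'$.
\end{cor}
\begin{proof}
Pick $\xi$ in the relative interior of~$W$.  By Lemmas~\ref{l:strict}
and~\ref{l:cover}, $\xi$ is in the relative interior of $\cV(c')$ for
some valid~$c'$.  By Lemma~\ref{l:meet}, $\cV(c) \cap \cV(c')$ is a face
of $\cV(c')$, and it contains $\xi$, so it is all of $\cV(c')$.  By the
same lemma, $\cV(c')$ is then a face of $\cV(c)$.  The relative interiors
of the faces $W$ and $\cV(c')$ meet, so $W = \cV(c')$.
\end{proof}

\subsection{Canonical description of vistal cells}

An \emph{equality subsequence} of a type is a maximal run of support
pairs $(A_i,B_i)$ joined by symbols~$=$.

\begin{thm}[{\cite[Theorem~3.25]{MOP}}]\label{t:canonical}
For every source tree $T \in \cT_n$, the following hold.
\begin{enumerate}
\item Each vistal cell is $\cV(c)$ for a valid type $c = (F;\cA,\cB;\cS)$.
\item For valid $c$, the cell $\cV(c)$ has dimension $\dim\Or(F) - m(\cS)$.
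\item Two valid types define the same cell if and only if they differ by
  reordering support pairs within equality subsequences.
\end{enumerate}
\end{thm}
\begin{proof}
Claim~1 is Corollary~\ref{c:faces} with $W$ the whole cell, and Claim~2
is part of Lemma~\ref{l:strict}.

For Claim~3, such a reordering does not change the set defined by (O),
(P2), and (P3).  Conversely, we recover a valid type $c$ from its cell.
A point of the relative interior is strict, so its positive coordinates
give~$F$.  By Proposition~\ref{p:lift}, the cell determines $\cK(c)$.  By
(K1) and the flow built in Lemma~\ref{l:strict}, the arcs used by flows
in $\cK(c)$ are exactly those of the graphs $G(A_i,B_i)$.  The support
pairs are therefore the connected components formed by these arcs.
Finally, the values $\rho_i$ at a strict point give the equality
subsequences and their order.
\end{proof}

\subsection{Vistal subdivisions}

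\begin{thm}[{\cite[Theorem~3.30]{MOP}}]\label{t:complex}
For every source tree $T \in \cT_n$, the vistal cells form a polyhedral
complex whose union is $\cT_n^2$ and which refines the complex of
orthants.  Its maximal cells are the vistal facets.
\end{thm}
\begin{proof}
There are finitely many types, and each cell is a polyhedral cone in a
single orthant.  The cells cover $\cT_n^2$ by Lemma~\ref{l:cover}.
Property (C1) is Corollary~\ref{c:faces}, and (C2) is
Lemma~\ref{l:meet}.

By Lemma~\ref{l:strict} and Theorem~\ref{t:canonical}, the vistal facets
are the cells of full dimension in a maximal orthant, so they are maximal
cells.  They cover each maximal orthant, because they are closed and the
finitely many other cells are nowhere dense in it.  Hence every cell has
a relative interior point in some vistal facet, and by (C2) it is a face
of that facet.
\end{proof}

\begin{ex}
Let $F = \{a_1,a_2\}$, with $N(a_1) = \{b_1,b_2\}$, $N(a_2) = \{b_2\}$,
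and $\tau_{b_1} = \tau_{b_2} = 1$.  Write $\xi_i$ for $\xi_{a_i}$.  If
$\xi_1 < \xi_2$, then $a_1$ pours only into $b_1$, the levels are $\xi_1$
and $\xi_2$, and the support is $(\{a_1\},\{b_1\}),(\{a_2\},\{b_2\})$.
If $\xi_1 > \xi_2$, then $a_1$ pours into both tanks, both levels are
$(\xi_1 + \xi_2)/2$, and there is a single support pair.  On the ray
$\xi_1 = \xi_2$ the arc $a_1b_2$ runs dry.  The single pair splits as in
Lemma~\ref{l:cover}, and the valid type of the ray is the first support
with signature~$(=)$.
\end{ex}

\begin{rem}
The intersections of cells from finitely many subdivisions form another
subdivision.  So Theorem~\ref{t:complex} also gives the multivistal
subdivision for a finite set of source trees \cite[Corollary~3.34]{MOP}.
\end{rem}

\section{Geodesics from flows}\label{s:geodesics}

The inequalities of Definition~\ref{d:cell} matter because they select
the formula for the geodesic.  This is due to Owen and Provan \cite{OP};
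see \cite[Theorem~1.2]{MOP} for trees with common edges.  A balanced flow
gives a direct verification, by unfolding tree space into Euclidean space
so that the proposed path becomes straight.  Hirai
\cite[Section~2.2]{Hirai} gives a different curvature-free treatment, by
nonexpansive projections.  Write $u_+ = \max(u,0)$.

\begin{prop}\label{p:geodesic}
Let $X$ be a tree whose square $\xi$ lies in $\cV(c)$, and put
$r_i = \sqrt{\rho_i(\xi)}$.  The unique geodesic from $X$ to $T$ is given
for $0 \leq \lambda \leq 1$ by
\[
  \gamma_e(\lambda) =
  \begin{cases}
    x_e\,(1 - \lambda - \lambda/r_i)_+ & \text{if } e \in A_i \text{ and } r_i > 0,\\
    t_e\,(\lambda - (1-\lambda)r_i)_+ & \text{if } e \in B_i \text{ and } r_i > 0,\\
    (1-\lambda)x_e + \lambda t_e & \text{otherwise.}
  \end{cases}
\]
\end{prop}
\begin{proof}
The path $\gamma$ runs from $X$ to $T$ and vanishes outside
$F \cup E_T$.  By (P1), any conflict in this set is between some
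$a \in A_i$ and $b \in B_j$ with $i \leq j$.  If $r_i = 0$, then
$\gamma_a$ is identically zero.  Otherwise $\gamma_a > 0$ requires
$\lambda < (1-\lambda)r_i$, while $\gamma_b > 0$ requires
$\lambda > (1-\lambda)r_j \geq (1-\lambda)r_i$.  So $\gamma$ stays in
$\cT_n$.

Choose $f \in \cK(c)$ with supply~$\xi$.  Define a linear map $\Phi$ from
$\RR^E$ to a Euclidean space as follows.  For each arc with $f_{ab} > 0$,
say with $a \in A_i$, it has the coordinate
\[
  \Phi_{ab}(z) = \sqrt{f_{ab}}\,\Big(\frac{z_a}{x_a} - \frac{z_b}{r_i t_b}\Big).
\]
For each split $e$ that is not an end of such an arc, it has the
coordinate~$z_e$.  If $z$ is supported on a compatible set, then
$z_az_b = 0$ for every arc.  Since $\sum_b f_{ab} = x_a^2$ and
$\sum_a f_{ab} = r_i^2t_b^2$, it follows that $\norm{\Phi(z)} = \norm z$.
Thus $\Phi$ is isometric on each orthant, so it preserves the lengths of
polygonal paths in $\cT_n$ and does not increase distances.  It is also
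injective on $\cT_n$, because $\Phi_{ab}(z)$ determines the nonnegative
numbers $z_a,z_b$ when their product is zero.

With $u = 1 - \lambda - \lambda/r_i$ we have
$\Phi_{ab}(\gamma(\lambda)) = \sqrt{f_{ab}}\,(u_+ - (-u)_+) = \sqrt{f_{ab}}\,u$.
The other coordinates of $\Phi \circ \gamma$ are affine in $\lambda$ as
well.  So $\Phi \circ \gamma$ traverses a segment at constant speed,
whence $\gamma$ is a geodesic and $d(X,T) = \norm{\Phi(X) - \Phi(T)}$.
Any shortest path from $X$ to $T$ must map into this segment, so by
injectivity it coincides with~$\gamma$.
\end{proof}

In particular, when $r_i > 0$ the edges in $A_i$ are exchanged for those
in $B_i$ at time $r_i/(1 + r_i)$.  By Lemma~\ref{l:strict}, the sequence
of exchanges is constant on the relative interior of each vistal cell.

\section{Nonpositively curved orthant spaces}\label{s:npc}

Let $\Omega$ be a simplicial complex on a finite vertex set~$E$.  Its
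\emph{orthant space} is the union of the orthants $\RR_+^F$ for
$F \in \Omega$.  Say that two vertices conflict if they do not lie in a
common face.  By Gromov's criterion, as stated in
\cite[Proposition~6.14]{MOP}, the orthant space is globally nonpositively
curved exactly when $\Omega$ is \emph{flag}, meaning that every subset of
$E$ without conflicts is a face.

\begin{cor}
Theorems~\ref{t:canonical} and~\ref{t:complex} and
Proposition~\ref{p:geodesic} hold for every source point in every
globally nonpositively curved orthant space.
\end{cor}
\begin{proof}
The only property of $\cT_n$ used above is that its orthants are indexed
by the conflict-free subsets of a finite set.
\end{proof}

\end{document}
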